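\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A sum-of-squares proof of the sharp entropy inequality\\ for unions of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bound $(3-\sqrt5)/2$ for the union-closed sets conjecture comes from a sharp lower bound on the entropy of the union of two independent random sets. The known proofs of this entropy bound in its full range solve an extremal problem over probability measures. We replace that step by a pointwise inequality for the binary entropy function, whose two sides differ by an explicit sum of squares. The resulting proof is self-contained and uses only first derivatives, with no numerical estimates. It also applies when the two sets have different distributions.
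\end{abstract}

\section{Introduction}

Logarithms are natural, $H$ is Shannon entropy, and $h(x)=-x\log x-(1-x)\log(1-x)$, with $h(0)=h(1)=0$. We give a short proof of the following theorem.

\begin{theorem}[Sawin \cite{Sawin}, Pebody \cite{Pebody}]\label{thm:main}
Let $0<\alpha\le\frac{3-\sqrt5}{2}$. Let $A,B$ be independent samples from a distribution on subsets of $[n]$ with $\Pr[i\in A]\le\alpha$ for all $i$. Then
\[
H(A\cup B)\ \ge\ \frac{h(2\alpha-\alpha^2)}{h(\alpha)}\,H(A).
\]
\end{theorem}

Equality holds when the elements are chosen independently with probability $\alpha$. Theorem~1 of \cite{Pebody} is printed with $h(\alpha^2)$ in the numerator, but the main lemma of that paper has $h(2\alpha-\alpha^2)$, and its application needs this. The form above implies the printed one, because $\alpha^2\le2\alpha-\alpha^2\le1-\alpha^2$ gives $h(2\alpha-\alpha^2)\ge h(\alpha^2)$.

\subsection*{Previous work}

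Gilmer \cite{Gilmer} proved the first inequality of this kind. He deduced that a finite union-closed family containing a nonempty set has an element in at least $1\%$ of its members. Alweiss, Huang and Sellke \cite{AHS}, Chase and Lovett \cite{CL}, Sawin \cite{Sawin} and Pebody \cite{Pebody} raised this proportion to $(3-\sqrt5)/2$. Dependent samples, suggested in \cite{Sawin}, give slightly more: the recent preprints \cite{CS,Jiang} report about $0.382885$. We consider only independent samples.

Gilmer's chain-rule argument reduces Theorem~\ref{thm:main} to comparing $\E h(XY)$ with $\E h(X)$, where $X,Y$ are i.i.d.\ in $[0,1]$ and $\E X\ge1-\alpha$. Existing treatments then have two steps.

\emph{Step 1: reduction to one real variable.} Sawin takes a minimizing law of $X$ by weak compactness. He determines its support from a first variation and a convex--concave analysis. Pebody merges atoms two at a time, using a convexity lemma involving the inverse function of $h(x)/x$. Alweiss, Huang and Sellke reduce to two-point laws by a concavity argument on measures. Chase and Lovett avoid measures: by locating the minimum of a function of two variables, they show that
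\begin{equation}\label{eq:CL}
2h(xy)\ge\tfrac{1+\sqrt5}{2}\,\bigl(y\,h(x)+x\,h(y)\bigr).
\end{equation}
This suffices for union-closed families. However, it gives the factor $\frac{1+\sqrt5}{2}(1-\alpha)$, and so yields Theorem~\ref{thm:main} only at the endpoint $\alpha=(3-\sqrt5)/2$.

\emph{Step 2: analysis of $F(x)=h(x^2)/(xh(x))$.} The minimum of $F$ was determined with computer assistance in \cite{AHS}, and by counting the zeros of a third derivative by Boppana \cite{Boppana}. For Theorem~\ref{thm:main} one also needs $F$ to increase to the right of its minimum. This is left unproved in \cite{Pebody}, and is proved in \cite{Sawin} by extending Boppana's argument. Ho \cite{Ho} recently found a simpler way to locate the critical point of $F$, using the logarithmic mean.

The simplest complete proof of Theorem~\ref{thm:main} that I can assemble from the literature is therefore Pebody's or Sawin's reduction followed by Ho's computation.

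\subsection*{What is new}

Put $\tau=\frac{\sqrt5-1}{2}$, so that $\tau^2=1-\tau=\frac{3-\sqrt5}{2}$, and define
\[
R(x)=\frac{h(x^2)}{h(x)},\qquad\qquad
\rho(x)=\begin{cases}x/\tau,&0\le x\le\tau,\\ R(x),&\tau\le x\le1.\end{cases}
\]
Since $h(t)=h(1-t)\sim t\log(1/t)$ as $t\to0$, the function $R$ extends continuously to $[0,1]$, with $R(0)=0$ and $R(1)=2$. Also $R(\tau)=1$, so $\rho$ is well defined and continuous.

The main new ingredient is the inequality
\begin{equation}\label{eq:key}
2h(xy)\ \ge\ h(x)R(y)+h(y)R(x)\qquad(0\le x,y\le1),
\end{equation}
which is proved by expanding a square and replaces all of Step~1. Unlike \eqref{eq:CL}, it is an equality on the whole diagonal $x=y$, which is why it can give the sharp factor for every $\alpha$. For Step~2 we use Ho's computation and add one observation: his auxiliary function is convex. This shows that $\rho$ is a convex minorant of $R$, and Jensen's inequality finishes the proof.

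The argument gives the following more general statement at no extra cost.

\begin{theorem}\label{thm:general}
Let $a,b\in[0,1]$. Let $A,B$ be independent random subsets of $[n]$ with $\Pr[i\notin A]\ge a$ and $\Pr[i\notin B]\ge b$ for all $i$. Then
\[
2H(A\cup B)\ \ge\ \rho(b)H(A)+\rho(a)H(B).
\]
\end{theorem}

Theorem~\ref{thm:main} is the case of equal distributions with $a=b=1-\alpha\ge\tau$, since then
\[
\rho(1-\alpha)=\frac{h((1-\alpha)^2)}{h(1-\alpha)}=\frac{h(2\alpha-\alpha^2)}{h(\alpha)}.
\]
Taking $a=b<\tau$ recovers the remaining range of Sawin's sharp inequality \cite[Theorem~2]{Sawin}. To my knowledge, neither \eqref{eq:key} nor Theorem~\ref{thm:general} in this generality has appeared before.

\section{The proof}

No result from the papers above is assumed.

\begin{lemma}\label{lem:key}
Inequality \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
If $x$ or $y$ is $0$ or $1$, the two sides are equal. So let $0<x,y<1$, and put
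\[
K(x,y)=y\,h(x)+x\,h(y)-h(xy).
\]
The Taylor series of $\log(1-x)$, together with $\sum_{k\ge2}\frac1{k(k-1)}=1$, gives
\[
h(x)=-x\log x+\sum_{k\ge2}\frac{x-x^k}{k(k-1)}.
\]
Substitute this into $K$. The logarithms cancel, and $y(x-x^k)+x(y-y^k)-(xy-x^ky^k)$ factors, so
\[
K(x,y)=\sum_{k\ge2}\frac{(x-x^k)(y-y^k)}{k(k-1)}.
\]
By definition, $K(x,x)/h(x)=2x-R(x)$. Therefore
\begin{align*}
0&\le h(x)h(y)\sum_{k\ge2}\frac1{k(k-1)}\left(\frac{x-x^k}{h(x)}-\frac{y-y^k}{h(y)}\right)^{2}\\
&=h(y)\bigl(2x-R(x)\bigr)+h(x)\bigl(2y-R(y)\bigr)-2K(x,y)\\
&=2h(xy)-h(x)R(y)-h(y)R(x).\qedhere
\end{align*}
\end{proof}

In the next proof, the function $U$, its expression through $M$, and its connection with $F'$ are due to Ho \cite{Ho}.

\begin{lemma}\label{lem:convex}
On $[0,1]$, the function $\rho$ is strictly increasing and convex, and $\rho\le R$.
\end{lemma}

\begin{proof}
By continuity it suffices to work on $(0,1)$. The function $M(x)=\frac{x-1}{\log x}=\int_0^1x^s\,ds$ is positive, increasing and concave, as the integral shows. Hence
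\[
U(x)=\frac{\log x\,\log(1-x)}{h(x)}=\frac1{M(x)+M(1-x)}
\]
is convex, being the reciprocal of a positive concave function. Its chord slope
\[
S(x)=\frac{U(x)-U(x^2)}{x-x^2}
\]
is therefore nondecreasing, since both ends of the chord move right as $x$ grows. Moreover $S(\tau)=0$, because $U(\tau^2)=U(1-\tau)=U(\tau)$.

Let $f(x)=h(x)/x$. Then $f'(x)=\log(1-x)/x^2$, that is, $f'(x)/f(x)=U(x)/(x\log x)$. So $F(x)=R(x)/x=f(x^2)/f(x)$ satisfies
\[
\frac{F'(x)}{F(x)}=\frac{U(x^2)-U(x)}{x\log x}=M(x)S(x).
\]
Thus $F$ is nonincreasing on $(0,\tau]$ and nondecreasing on $[\tau,1)$. In particular $R(x)\ge xF(\tau)=x/\tau$, which gives $\rho\le R$.

On $[\tau,1)$ the functions $F$, $M$, $S$ are nonnegative and nondecreasing. Hence
\[
R'(x)=F(x)\bigl(1+xM(x)S(x)\bigr)
\]
is nondecreasing there, starting from $R'(\tau)=1/\tau$, the slope of the linear part of $\rho$. So $\rho'$ is positive and nondecreasing on $(0,1)$.
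\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, and hence of Theorem~\ref{thm:main}]
Following Gilmer, we reveal one element at a time. Let $C=A\cup B$. Write $A_i$ for the indicator of $i\in A$ and $A_{<i}=(A_1,\dots,A_{i-1})$, and similarly for $B$ and $C$. Fix $i$ and put
\[
X=\Pr[A_i=0\mid A_{<i}],\qquad Y=\Pr[B_i=0\mid B_{<i}].
\]
These random variables are independent, with $\E X\ge a$ and $\E Y\ge b$. Lemma~\ref{lem:convex} and Jensen's inequality give
\[
\E R(X)\ge\E\rho(X)\ge\rho(\E X)\ge\rho(a),
\]
and likewise $\E R(Y)\ge\rho(b)$.

The pair $(A_{<i},B_{<i})$ determines $C_{<i}$, and given this pair, $C_i=0$ has probability $XY$. Since conditioning does not increase entropy, Lemma~\ref{lem:key} and independence give
\begin{align*}
2H(C_i\mid C_{<i})&\ge2H(C_i\mid A_{<i},B_{<i})=2\,\E h(XY)\\
&\ge\E h(X)\,\E R(Y)+\E h(Y)\,\E R(X)\\
&\ge\rho(b)\,H(A_i\mid A_{<i})+\rho(a)\,H(B_i\mid B_{<i}).
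\end{align*}
Sum over $i$ and apply the chain rule.
\end{proof}

\section{Consequences}

For completeness we include Gilmer's deduction of the bound for set families.

\begin{corollary}
If $\mathcal F\subseteq2^{[n]}$ is union-closed and contains a nonempty set, then some element lies in at least $\frac{3-\sqrt5}{2}|\mathcal F|$ members of $\mathcal F$.
\end{corollary}

\begin{proof}
The case $|\mathcal F|=1$ is trivial. Otherwise let $A,B$ be independent and uniform on $\mathcal F$, and let $a=\min_i\Pr[i\notin A]$. Since $A\cup B\in\mathcal F$, Theorem~\ref{thm:general} gives
\[
\log|\mathcal F|\ge H(A\cup B)\ge\rho(a)\log|\mathcal F|.
\]
Hence $\rho(a)\le1=\rho(\tau)$, so $a\le\tau$ and $1-a\ge\frac{3-\sqrt5}{2}$.
\end{proof}

The two lemmas also contain the analytic inequalities used in earlier proofs. The bound $R(x)\ge x/\tau$ is Boppana's inequality, and inserting it into \eqref{eq:key} gives the Chase--Lovett inequality \eqref{eq:CL}. Thus even at $\alpha=(3-\sqrt5)/2$ the present argument removes a step, namely the minimization in two variables. The proof of Lemma~\ref{lem:convex} also shows that $R$ and $F$ are nondecreasing on $[\tau,1]$. These are the two statements left unproved in \cite{Pebody}, in the range where they are used there.

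\begin{thebibliography}{9}

\bibitem{AHS} R.~Alweiss, B.~Huang and M.~Sellke, \emph{Improved lower bound for Frankl's union-closed sets conjecture}, Electron. J. Combin. 31(3) (2024), P3.35.

\bibitem{Boppana} R.~B.~Boppana, \emph{A useful inequality for the binary entropy function}, arXiv:2301.09664 (2023).

\bibitem{CL} Z.~Chase and S.~Lovett, \emph{Approximate union closed conjecture}, arXiv:2211.11689 (2022).

\bibitem{CS} S.~Costa and A.~Sadhu, \emph{Beyond Liu's 0.382709 threshold for the union-closed sets conjecture}, arXiv:2610.02295 (2026).

\bibitem{Gilmer} J.~Gilmer, \emph{A constant lower bound for the union-closed sets conjecture}, arXiv:2211.09055 (2022).

\bibitem{Ho} B.~S.~Ho, \emph{A generalization of Boppana's entropy inequality}, arXiv:2601.19327 (2026).

\bibitem{Jiang} Y.~Jiang, \emph{Entropy bounds and global couplings for union-closed families}, arXiv:2609.08291 (2026).

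\bibitem{Pebody} L.~Pebody, \emph{Extension of a method of Gilmer}, arXiv:2211.13139 (2022).

\bibitem{Sawin} W.~Sawin, \emph{An improved lower bound for the union-closed set conjecture}, arXiv:2211.11504 (2022, revised 2023).

\end{thebibliography}

\end{document}
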